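\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\G}{\mathbf G}\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathbf M}\newcommand{\sG}{\mathsf G}
\newcommand{\sA}{\mathsf A}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Res}{Res}
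\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\End}{End}

\title{Elliptic $\theta$-split tori and relatively cuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta$ be an involution of a connected reductive group $\G$ over a $p$-adic field, with $p$ odd. We show that $\G$ has an elliptic maximal $\theta$-split torus if and only if no simple factor belongs to an explicit family of inner forms of $(\PGL_n,\mathrm{PO}_n)$. From such a torus we construct $\theta$-self-dual types with an explicit test vector. It follows that, outside this family, every non-trivial symmetric space has infinitely many relatively cuspidal representations, and in particular a discrete series. Without the restriction the conclusion can fail.
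\end{abstract}

\section{Introduction}

\subsection{}
Let $F$ be a finite extension of $\mathbf Q_p$ with $p$ odd, $\G$ a connected reductive $F$-group and $\theta$ an involution of $\G$ defined over $F$. Write $G=\G(F)$, $H=G^\theta$, and $Z$ for the centre of $G$. An irreducible smooth complex representation $\pi$ of $G$ is \emph{relatively cuspidal} if it has a non-zero $H$-invariant linear form $\lambda$ such that all the functions $g\mapsto\lambda(\pi(g)v)$ have compact support modulo $ZH$.

By Kato and Takano \cite{KT}, every $H$-distinguished irreducible representation embeds in one parabolically induced from a relatively cuspidal representation of a Levi subgroup. Likewise, the Plancherel formula of \cite{SV,De} describes $L^2(H\backslash G)$ in terms of the discrete spectra of $H\backslash G$ and of its degenerations. Neither result says whether $H\backslash G$ itself has any relatively cuspidal representation, or any discrete series.

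Over the real numbers this existence problem was solved by Flensted-Jensen \cite{FJ} and \=Oshima--Matsuki \cite{OM}. There is a discrete series exactly when there is a compact Cartan subspace, and this often fails. For a $p$-adic group, viewed as a symmetric space, cuspidal representations always exist \cite{Kr,BP}. The proof in \cite{BP} rests on Kneser's theorem that there is always an elliptic maximal torus \cite[Theorem 6.21]{PR}.

For other $p$-adic symmetric spaces, the results we know either concern particular pairs \cite{KT2,HL,Zo}, or start from a tame $\theta$-stable torus with suitable properties \cite{HM,Mu}, whose existence is assumed. Our aim is to remove such assumptions.

\subsection{}
One family of pairs behaves differently from all the others.

\begin{definition}\label{exc}
A $\theta$-stable simple factor of the adjoint group of $\G$ is \emph{exceptional} if it is $\Res_{K/F}\PGL_1(\cA)$ with $\theta(g)=\tau(g)^{-1}$, where $\cA$ is a central simple algebra of degree $n$ over a finite extension $K$ of $F$, $\tau$ is an orthogonal involution of $\cA$, and one of the following holds:
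\begin{itemize}
\item[(E1)] $n$ is odd and $\tau$ is adjoint to a quadratic form with anisotropic kernel of dimension $3$;
\item[(E2)] $n\equiv2\bmod4$, $\cA$ is split and $\tau$ is adjoint to a quadratic form with anisotropic kernel of dimension $4$;
\item[(E3)] $n\equiv2\bmod4$, $\cA$ is not split and $\tau$ has trivial discriminant.
\end{itemize}
\end{definition}

Equivalently, $4\nmid n$ and $\SO(\cA,\tau)$ is a non-split inner form of the split group $\SO_n$.

\begin{theorem}[Theorem \ref{reps}]\label{introreps}
Suppose that $\theta$ is non-trivial on the derived group of $\G$ and that there is no exceptional factor. Then $G$ has infinitely many relatively cuspidal representations that are unitary and trivial on $Z$. In particular $L^2(ZH\backslash G)$ has infinitely many discrete series.
\end{theorem}

This applies to all involutions of symplectic and unitary groups, and of groups of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. No tameness is assumed. If $\G$ has a $\theta$-split maximal torus, the representations we obtain are cuspidal (Corollary \ref{cusp}).

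A torus is \emph{$\theta$-split} if $\theta$ acts on it by inversion. The main step is the following relative form of Kneser's theorem.

\begin{theorem}[Theorem \ref{tori}]\label{introtori}
There is a maximal $\theta$-split torus of $\G$, defined over $F$ and anisotropic modulo the centre, if and only if there is no exceptional factor.
\end{theorem}

Theorem \ref{introreps} is false for $\GL_3(F)$ and an anisotropic orthogonal group (Paragraph \ref{counter}). For the other exceptional pairs we prove that the torus does not exist, but we do not prove that there is no relatively cuspidal representation. We do not treat $p=2$ or fields of positive characteristic.

\subsection{}
Our method comes from the work of Anandavardhanan, Kurinczuk, Matringe, S\'echerre and Stevens \cite{AKMSS} on the Galois involution of $\GL_n$. They observe that a datum which is symmetric up to a pro-$p$-group can be made exactly symmetric when $p$ is odd. They obtain in this way a self-dual type in a given representation, and the type provides a vector on which the period can be computed.

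We use this idea in the opposite direction: we construct the symmetric datum first and the representation afterwards. At a $\theta$-fixed point of the building, every $\theta$-split torus over the residue field lifts to a $\theta$-split torus of $\G$ (Lemma \ref{lift}). Together with Lang's theorem and an induction, this proves Theorem \ref{introtori} whenever $\theta$ fixes a vertex. Without an involution, this is the familiar construction of unramified elliptic tori \cite{DB}.

When $\theta$ fixes no vertex, we pass to subgroups defined by restricted roots. We are left with a tree, where we use a symmetric version of the affine generic elements of \cite{GR}, and with involutions of central simple algebras, where the exceptions appear.

\subsection{}
In Section \ref{S5} an elliptic torus gives characters $\chi$ of small $\theta$-stable open subgroups with $\chi\circ\theta=\chi^{-1}$. The functions on $ZH\backslash G$ that transform by $\chi$ form a non-zero finite-dimensional space, and Theorem \ref{introreps} follows. This step is a variant of the conditional constructions in \cite{Mu} and of the argument in \cite{BP}. To our recollection, Matringe has also adapted the latter to symmetric spaces under a hypothesis on tori. The principal new result is Theorem \ref{introtori}.

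\section{Notation}

We write $\fo$, $\varpi$ and $k$ for the ring of integers, a uniformizer and the residue field of $F$. Algebraic groups over $F$ are in bold type, their groups of $F$-points in italic type, and groups over $k$ in sans serif type. The Lie algebra of $G$ is $\fg=\fh\oplus\fq$, where $\theta$ acts by $1$ on $\fh$ and by $-1$ on $\fq$. We allow $\theta$ to be trivial, except in Section \ref{S5}.

The word \emph{split}, used alone, means split over the base field. A \emph{Cartan torus} is a torus defined over the base field which is maximal among $\theta$-split tori over the algebraic closure. It is \emph{elliptic} if its maximal split subtorus is central. We write $r(\G)$ for the largest dimension of a split $\theta$-split torus of $\G$.

\section{Preliminaries on $\theta$-split tori}

\subsection{Cartan tori}\label{cartan}
The following facts hold over $F$ and over $k$; see \cite{Vu,Ri,HW}.

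Cartan tori exist, and are conjugate over the algebraic closure under $(\G^\theta)^\circ$. They are non-central unless $\theta$ is trivial on $\G^\der$. If $\A$ is one and $\M$ is its centralizer, then $\theta$ is trivial on $\M^\der$ and $\M=\A\cdot(\M^\theta)^\circ$. The roots of $\A$ form a root system, whose Weyl group is induced by the normalizer of $\A$ in $(\G^\theta)^\circ$. A semisimple element of the form $g\theta(g)^{-1}$ lies in a maximal $\theta$-split torus over the algebraic closure \cite[Theorem 7.5]{Ri}.

Over $F$, the Cartan tori form finitely many $H$-conjugacy classes, by finiteness of Galois cohomology. We shall use two immediate consequences of these facts.
\begin{itemize}
\item[(a)] The group $\G$ has an elliptic Cartan torus if and only if each minimal $\theta$-stable factor of its adjoint group has one.
\item[(b)] Let $\G'$ be a connected reductive $\theta$-stable subgroup containing a maximal $\theta$-split torus of $\G$ over the algebraic closure. Then Cartan tori of $\G'$ are Cartan tori of $\G$. This applies if $\G'$ contains the centralizer of a $\theta$-split torus.
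\end{itemize}

\subsection{Restricted roots}\label{roots}
Suppose that $\G$ is semisimple. Let $\A_0$ be a split $\theta$-split torus of dimension $r(\G)$, and $\mathbf S$ a maximal split torus containing it. By \cite[Lemma 4.5, Proposition 5.9]{HW}, $\mathbf S$ is $\theta$-stable, and the roots of $\A_0$ in $\fg$ form a root system $\Sigma$ whose Weyl group $W(\Sigma)$ is induced by the normalizer of $\A_0$.

Let $\Phi$ be the root system of $\mathbf S$, with the inner product given by the Killing form. Then $\Sigma$ is the set of non-zero orthogonal projections of $\Phi$ on the $(-1)$-eigenspace of $\theta$, and the reflections of $\Sigma$ are orthogonal.

\subsection{Finite fields}

\begin{lemma}\label{finite}
Let $\sG$ be a connected reductive $k$-group with an involution $\theta$ which is non-trivial on $\sG^\der$.
\begin{enumerate}
\item[(i)] The group $\sG^\der$ contains a non-trivial split $\theta$-split torus.
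\item[(ii)] If the connected centre of $\sG$ is anisotropic, then $\sG$ has an anisotropic Cartan torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sA$ be a Cartan torus and $V\neq0$ the real span of its coroots. Frobenius acts on $V$ through an automorphism $\varphi$ of the root system. By Lang's theorem in $(\sG^\theta)^\circ$, we can conjugate $\sA$ so as to replace $\varphi$ by $w\varphi$, for any $w$ in the Weyl group. We may therefore assume that $\varphi$ preserves a basis. It then fixes the sum of the positive coroots, which gives (i).

Let $\alpha_1,\dots,\alpha_j$ represent the orbits of $\varphi$ on the basis, and put $w=s_{\alpha_1}\cdots s_{\alpha_j}$. Suppose that $w\varphi v=v$ with $v\in V$. Then $\varphi v-v=w^{-1}v-v$ is a linear combination of the $\alpha_i^\vee$. The coordinates of $\varphi v-v$ add up to zero along each orbit of $\varphi$, so this vector vanishes. Now $wv=v$ gives $\alpha_i(v)=0$ for all $i$, and $\varphi v=v$ then gives $v=0$. This proves (ii).
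\end{proof}

\subsection{Buildings}\label{build}
We refer to \cite{Ti,KP}. Let $\G$ be semisimple, with building $\cB$. The involution $\theta$ acts on $\cB$, and fixes the midpoint of $[y,\theta y]$ for any $y$. For $x\in\cB$, let $\mathcal G_x$ be the parahoric group scheme and $\sG_x$ the reductive quotient of its special fibre. The kernel $G_x^+$ of $\mathcal G_x(\fo)\to\sG_x(k)$ is a pro-$p$-group.

The facets whose closure contains $x$ correspond to the parabolic $k$-subgroups of $\sG_x$. The direction of the facet containing $x$ is spanned by the cocharacters of the maximal split central torus of $\sG_x$. If $\theta x=x$, all of this is compatible with $\theta$.

Let $\sA$ be a $k$-torus in $\sG_x$, and $\mathcal T$ the $\fo$-torus with special fibre $\sA$. The inclusion of $\sA$ lifts to an embedding $\mathcal T\to\mathcal G_x$, and any two lifts are conjugate under $G_x^+$ (see \cite[\S8.2]{KP}). If $\A\subset\G$ is the generic fibre of a lift, then $x$ lies in the extended building of the centralizer of $\A$. The reductive quotient of this centralizer at $x$ is the centralizer of $\sA$ in $\sG_x$.

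\section{The elliptic torus theorem}

\begin{theorem}\label{tori}
The pair $(\G,\theta)$ has an elliptic Cartan torus if and only if it has no exceptional factor.
\end{theorem}

The proof occupies this section. By \ref{cartan}(a) we may assume that $\G$ is semisimple, so that elliptic means anisotropic.

\subsection{Lifting $\theta$-split tori}

\begin{lemma}\label{lift}
Let $x\in\cB$ be fixed by $\theta$. Every $\theta$-split $k$-torus $\sA$ of $\sG_x$ has a $\theta$-split lift in $\G$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of lifts $j:\mathcal T\to\mathcal G_x$, and $\iota$ the inversion of $\mathcal T$. The map $j\mapsto\theta\circ j\circ\iota$ is an involution of $\mathcal L$, compatible with the action of $\theta$ on $G_x^+$. As a homogeneous space under $G_x^+$, the set $\mathcal L$ is the inverse limit of the finite sets $U\backslash\mathcal L$, where $U$ runs over the $\theta$-stable open normal subgroups of $G_x^+$. Each of these sets has odd cardinality, so the involution has a fixed point in it. By compactness it has a fixed point in $\mathcal L$, which is the required lift.
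\end{proof}

\subsection{The case of a fixed vertex}

\begin{proposition}\label{vertex}
If $\theta$ fixes a vertex of $\cB$, then $\G$ has an anisotropic Cartan torus.
\end{proposition}

\begin{proof}
We argue by induction on $\dim\G$. Suppose first that $\theta$ is trivial on $\sG_x^\der$ for every fixed vertex $x$. Then $\theta$ stabilizes each edge issuing from a fixed vertex, and so fixes its other end. Hence $\theta$ fixes all vertices. If $a$ belongs to a split $\theta$-split torus and $y$ is a vertex, we get $ay=\theta(ay)=a^{-1}y$. Thus the squares in this torus form a bounded set, and the torus is trivial. Every Cartan torus is therefore anisotropic.

Otherwise, choose a fixed vertex $x$ such that $\theta$ is non-trivial on $\sG_x^\der$. Since $x$ is a vertex, the connected centre of $\sG_x$ is anisotropic. Lemma \ref{finite} gives an anisotropic Cartan torus $\sA\neq1$ of $\sG_x$, and Lemma \ref{lift} a $\theta$-split lift $\A$ of $\sA$. Its centralizer $\G_1$ is a proper $\theta$-stable subgroup of $\G$.

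Let $\mathsf S$ be the maximal split central torus of the centralizer of $\sA$ in $\sG_x$. By maximality of $\sA$, the $\theta$-split part of $\mathsf S$ lies in $\sA$, and so is trivial. Thus $\theta$ acts trivially on $\mathsf S$. This has two consequences.

First, the split cocharacters of the centre of $\G_1$ embed $\theta$-equivariantly in those of $\mathsf S$. So the $\theta$-split part of the centre of $\G_1$ is anisotropic. Secondly, $\theta$ fixes pointwise the facet containing $x$ in the extended building of $\G_1$. So it fixes a vertex of the building of $\G_1^\der$.

By induction $\G_1^\der$ has an anisotropic Cartan torus. Hence so has $\G_1$, and we conclude by \ref{cartan}(b).
\end{proof}

\begin{corollary}\label{E6}
If $\G$ is $F$-simple and $\Phi$ has type $E_6$, then $\G$ has an anisotropic Cartan torus.
\end{corollary}

\begin{proof}
The group $\G$ is the restriction of scalars of a split group of type $E_6$. The involution $\theta$ permutes the types of vertices by an automorphism of order at most $2$ of the affine diagram. Such an automorphism fixes two adjacent nodes.

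Let $x$ be the barycentre of a $\theta$-stable facet of maximal dimension, and put $\mathsf L=\sG_x^\der$. This group has no proper $\theta$-stable parabolic $k$-subgroup, so $(\mathsf L^\theta)^\circ$ has no non-trivial cocharacter over $k$. As $k$ is finite, $(\mathsf L^\theta)^\circ$ is a torus. A Borel subgroup has an open orbit on $\mathsf L/\mathsf L^\theta$, so $\dim\mathsf L^\theta$ is at least the number of positive roots of $\mathsf L$. This number is therefore at most the rank, and the Dynkin diagram of $\mathsf L$ has no edge.

This diagram is obtained from the affine one by deleting the types of the vertices of the facet. So one of the two adjacent fixed nodes is the type of a vertex of the facet. That vertex is fixed by $\theta$, and Proposition \ref{vertex} applies.
\end{proof}

\subsection{The rank one case}

\begin{proposition}\label{rankone}
If $r(\G)\leqslant1$, then $\G$ has an anisotropic Cartan torus.
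\end{proposition}

\begin{proof}
By \ref{cartan}(a), we may assume that $\G$ is adjoint and has no proper $\theta$-stable factor. If $\theta$ exchanges two simple factors, it fixes a vertex. By Proposition \ref{vertex}, we may thus assume that $\G$ is $F$-simple and that no vertex is fixed. The facet containing a fixed point is a $\theta$-stable simplex. So there is an edge $[x_0,x_1]$ whose ends are exchanged by $\theta$. Let $x$ be its midpoint. The maximal split central torus of $\sG_x$ has dimension $1$ and is $\theta$-split.

Suppose that $\dim\cB\geqslant2$. If $\theta$ were trivial on $\sG_x^\der$, it would stabilize a triangle containing the edge and fix its third vertex. So Lemma \ref{finite}(i) applies, and $\sG_x$ contains a split $\theta$-split torus of dimension $2$. By Lemma \ref{lift} this contradicts $r(\G)\leqslant1$. Hence $\cB$ is a tree.

Consider the simple affine root which vanishes at $x_0$ and is positive at $x_1$. Its root group contains an element $u\in G_{x_1}^+$ whose image in $\sG_{x_0}(k)$ is a non-trivial unipotent element. Since $\sG_{x_0}$ has semisimple $k$-rank $1$, this image normalizes exactly one Borel $k$-subgroup. Thus $u$ fixes every neighbour of $x_1$, and fixes no neighbour of $x_0$ other than $x_1$. The same holds for $\theta(u)$ with $x_0$ and $x_1$ exchanged. It follows that the fixed subtree of
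\[ s=u\,\theta(u)^{-1} \]
is exactly $[x_0,x_1]$. The centralizer of $s$ in $G$ stabilizes this edge, and so is compact.

In particular $s$ is semisimple, since a non-trivial unipotent part would give an unbounded one-parameter subgroup commuting with $s$. The connected centralizer $\G'$ of $s$ is then reductive and anisotropic. It is $\theta$-stable because $\theta(s)=s^{-1}$. By Paragraph \ref{cartan}, $s$ lies in a maximal $\theta$-split torus, which is contained in $\G'$. We conclude by \ref{cartan}(b).
\end{proof}

\subsection{Central simple algebras}

Let $\cA$ be a central simple algebra of degree $n$ over a finite extension $K$ of $F$. Let $\tau$ be an $F$-linear anti-automorphism of $\cA$ with $\tau^2=1$, and $K_0$ its fixed field in $K$. We use the classification of quadratic, hermitian and skew-hermitian forms over local fields \cite[Chapters 6 and 10]{Sc}, and the terminology of \cite{KMRT}.

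\begin{proposition}\label{typeA}
Let $\G=\Res_{K/F}\PGL_1(\cA)$ and $\theta(g)=\tau(g)^{-1}$. There is an anisotropic Cartan torus if and only if none of {\rm(E1)}, {\rm(E2)}, {\rm(E3)} holds.
\end{proposition}

\begin{proof}
Here $\fq$ is the space of symmetric elements of reduced trace $0$. Cartan tori correspond to \'etale $K_0$-subalgebras $L$ consisting of symmetric elements, of degree $n/2$ if $\tau$ is symplectic and of degree $n$ otherwise. The torus attached to $L$ is isogenous to $\Res_{L/F}\mathbf G_m/\Res_{K_0/F}\mathbf G_m$. It is anisotropic if and only if $L$ is a field.

\medskip\noindent\emph{The symplectic case.}
Write $\cA=Q\otimes_K\End_K(L)$, where $Q$ is a quaternion algebra, possibly split, and $L$ is any field of degree $n/2$ over $K$. Let $\tau_s$ be the tensor product of the canonical involution of $Q$ and of the involution adjoint to the trace form of $L$. It is symplectic and fixes $L$ pointwise. All symplectic involutions of $\cA$ are conjugate, so we are done.

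\medskip\noindent\emph{The unitary case.}
Here $\cA$ is split and $\tau$ is adjoint to a hermitian form. Such forms are classified by their determinant modulo $N_{K/K_0}(K^\times)$. Choose a field $L$ of degree $n$ over $K_0$ not containing $K$: take it unramified if $K/K_0$ is ramified, and totally ramified otherwise. For $\mu\in L^\times$, the elements of $L$ are symmetric for the form $\mathrm{tr}_{LK/K}(\mu x\bar y)$ on $LK$. Its determinant is $N_{L/K_0}(\mu)$ times a constant. By class field theory $N_{L/K_0}(L^\times)\not\subset N_{K/K_0}(K^\times)$, so both classes of forms occur.

\medskip\noindent\emph{The split orthogonal case.}
Let $\tau$ be adjoint to a symmetric bilinear form $b$. We must decide whether $b$ is isometric to a form $t(xy)$ on a field $L$ of degree $n$ over $K$, where $t$ is a non-zero $K$-linear form on $L$. We may rescale $b$. Let $\epsilon$ be a non-square unit of $K$.

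Suppose that neither (E1) nor (E2) holds. Up to scaling, there are three possibilities.
\begin{itemize}
\item The form $b$ is unimodular. Take $L$ unramified. The norm is surjective on residue fields, so the forms $\mathrm{tr}_{L/K}(\mu xy)$, with $\mu$ a unit, give both unimodular classes.
\item The integer $n$ is even and the anisotropic kernel is $\langle1,\varpi_K\rangle$ for some uniformizer $\varpi_K$. Take $L=K(\pi)$ with $\pi^n=\varpi_K$, and let $t$ be the coefficient of $1$ in the basis $1,\pi,\dots,\pi^{n-1}$. The vectors $1$ and $\pi^{n/2}$ span $\langle1,\varpi_K\rangle$, and the others pair off into hyperbolic planes.
\item We have $4\mid n$ and the anisotropic kernel is $\langle1,-\epsilon\rangle\otimes\langle1,\varpi_K\rangle$. Let $K_2/K$ be unramified quadratic. By the first case there is $t_2:K_2\to K$ giving the form $\langle1,-\epsilon\rangle$. Apply the second case over $K_2$, in the even degree $n/2$, and compose with $t_2$.
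\end{itemize}

Conversely, let $b=t(xy)$ on a field $L$ with ramification index $e$, residue degree $f$ and maximal ideal $\fp$. There is an integer $c$ such that the dual lattice of $\fp^i$ is $\fp^{c-i}$ for all $i$. Since $p$ is odd, this self-dual lattice chain has a splitting compatible with $b$. That is, $L=\bigoplus_{i\bmod e}V_i$, where $V_i$ has dimension $f$ and lifts $\fp^i/\fp^{i+1}$, and $b(V_i,V_j)=0$ unless $i+j+1\equiv c\bmod e$.

A pair of distinct dual summands is hyperbolic. On a self-dual summand, $b$ is a scalar multiple of a unimodular form, so this summand contributes to just one of the two residue forms of $b$. There is one self-dual summand if $e$ is odd, and there are none or two if $e$ is even.

An anisotropic form of dimension $3$ or $4$ has two non-zero residue forms, one of which has dimension $2$. If such a form is the anisotropic kernel of $b$, then $e$ and $f$ are therefore both even. So $4\mid n$, and neither (E1) nor (E2) holds.

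\medskip\noindent\emph{The non-split orthogonal case.}
Here $\cA=\mathrm M_m(D)$, with $D$ the quaternion division algebra over $K$ and $n=2m$. Orthogonal involutions are classified up to conjugacy by their discriminant, which is the square class of $(-1)^m\Nrd(a)$ for any invertible skew element $a$. Put $d=\disc\tau$.

Suppose that $m$ is even or $d\neq1$. We choose a field $L'$ of degree $m$ over $K$ and $\delta\in L'$ whose norm lies in $d$.
\begin{itemize}
\item If $m$ is odd, take any $L'$, and take for $\delta$ a representative of $d$. It is not a square in $L'$.
\item If $m$ is even and $d$ contains a unit, take $L'$ unramified.
\item If $m$ is even and $d$ contains a uniformizer $\varpi_K$, take $L'=K(\delta)$ with $\delta^m=-\varpi_K$.
\end{itemize}
The quaternion algebra $Q'=D\otimes_KL'$ is split when $m$ is even. So in every case it contains a pure quaternion $a$ with $a^2=\delta$.

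Write $\cA=D\otimes\End_K(L')\supset Q'$, and define $\tau_s$ as in the symplectic case. Since $\tau_s(a)=-a$, the involution $\tau_1=\Int(a)\circ\tau_s$ is orthogonal. The element $a$ is skew for $\tau_1$, so $\disc\tau_1=(-1)^mN_{L'/K}(-\delta)=d$. Thus $\tau_1$ is conjugate to $\tau$.

The pure quaternions $z\in Q'$ that anticommute with $a$ are symmetric for $\tau_1$. On them, $z\mapsto z^2$ is a non-degenerate binary form over $L'$, which represents a non-square. For such a $z$, the field $L'(z)$ is symmetric and has degree $n$.

Finally, suppose that $m$ is odd and that $L$ is a symmetric subfield of degree $2m$. Then $L$ contains a quadratic extension of $K$. This is clear if its residue degree is even. Otherwise its ramification index is even and each of its units is a unit of $K$ times a square, so some uniformizer of $K$ is a square in $L$. Write this quadratic extension as $E=K(z)$ with $z^2=c\in K$.

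The centralizer of $E$ in $\cA$ is $\mathrm M_m(E)$. On it $\tau$ is $E$-linear, and orthogonal because $m$ is odd. An orthogonal basis gives symmetric idempotents $e_1,\dots,e_m$ commuting with $z$, with sum $1$ and $e_i\cA e_i\simeq D$. The involution induced on $e_i\cA e_i$ fixes the pure quaternion $ze_i$. So it is orthogonal, and has a non-zero skew element $a_i$, which anticommutes with $ze_i$. As $D$ is not split, the Hilbert symbol $(c,a_i^2)$ is $-1$. Computing the discriminant with $a=\sum a_i$, we get $d=\prod a_i^2$ and $(c,d)=(-1)^m=-1$. Hence $d\neq1$, and (E3) does not hold.
\end{proof}

\subsection{The general case}

We use the notation of Paragraph \ref{roots}. Let $\Sigma'\subset\Sigma$ be stable under $-1$ and closed, meaning that a root which is a sum of two elements of $\Sigma'$ lies in $\Sigma'$. Then
\[ \fg_0\oplus\bigoplus_{\beta\in\Sigma'}\fg_\beta \]
is the Lie algebra of a connected reductive $\theta$-stable $F$-subgroup $\G(\Sigma')$. It contains the centralizer of $\A_0$, so \ref{cartan}(b) applies to it.

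\begin{lemma}\label{minusone}
If $-1\in W(\Sigma)$, then $\G$ has an anisotropic Cartan torus.
\end{lemma}

\begin{proof}
Put $r=r(\G)$. Let $\beta_1$ be a root of greatest length in some irreducible component of $\Sigma$. Then $2\beta_1$ is not a root, and neither is $\beta_1\pm\gamma$ for a root $\gamma$ orthogonal to $\beta_1$. The element $-s_{\beta_1}$ of $W(\Sigma)$ fixes $\beta_1$. So it lies in the Weyl group of the subsystem orthogonal to $\beta_1$. That subsystem therefore has rank $r-1$, and its Weyl group contains $-1$. Continuing in this way, we obtain orthogonal roots $\beta_1,\dots,\beta_r$ such that $\Sigma'=\{\pm\beta_i\}$ is closed.

The spaces $\fg_{\beta_i}+\fg_{-\beta_i}+[\fg_{\beta_i},\fg_{-\beta_i}]$ are commuting $\theta$-stable semisimple ideals in the Lie algebra of $\G(\Sigma')$. The torus $\A_0$ acts non-trivially on each of them. So each of the corresponding $r$ factors contains a non-trivial split $\theta$-split torus.

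Since $r(\G(\Sigma'))=r$, each of these factors has rank exactly $1$ in this sense, while the centre and the remaining factors have rank $0$. By Proposition \ref{rankone}, the group $\G(\Sigma')$ has an anisotropic Cartan torus, and so has $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
By \ref{cartan}(a) and Proposition \ref{typeA}, an exceptional factor rules out an elliptic Cartan torus. For the converse, we may assume that $\G$ is adjoint, is not exceptional and has no proper $\theta$-stable factor. If $\theta$ exchanges two simple factors, Proposition \ref{vertex} applies. So we assume that $\G$ is $F$-simple, and $\Phi$ is irreducible or empty.

Suppose that $\theta$ acts on $\Phi$ by an element of its Weyl group. This element is a product of reflections in mutually orthogonal roots, which span its $(-1)$-eigenspace \cite[Lemma 5]{Ca}. These roots belong to $\Sigma$. Hence $-1\in W(\Sigma)$, and Lemma \ref{minusone} applies.

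Otherwise $\Phi$ has type $E_6$, or $A_{m-1}$ with $m\geqslant3$, or $D_N$ with $N\geqslant4$. The first case is Corollary \ref{E6}.

In type $A_{m-1}$, the classification of simple groups over $F$ \cite[\S4]{Ti} gives $\G=\Res_{K/F}\PGL_m(D)$ for a central division algebra $D$ over some $K$. The $F$-automorphisms of $\G$ come from $F$-linear automorphisms or anti-automorphisms of $\mathrm M_m(D)$. Those of the first sort act on $\Phi$ through the Weyl group. So $\theta(g)=\tau(g)^{-1}$ for an involution $\tau$, and Proposition \ref{typeA} applies.

In type $D_N$, we can write $\Phi=\{\pm e_i\pm e_j\}$ in such a way that $\theta$ is a signed permutation of the $e_i$. For $N=4$ this uses triality. As $\theta$ is not in the Weyl group, the number $b$ of indices with $\theta e_i=-e_i$ is odd. Say $\theta e_1=-e_1$.

Suppose that $\theta e_2=\pm e_3$, and put $v=(e_2-\theta e_2)/2$. Then $\Sigma$ contains $2v$ and $e_1+v$. But
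\[ \frac{2\langle2v,e_1+v\rangle}{\langle e_1+v,e_1+v\rangle}=\frac43 \]
is not an integer. So $\theta$ is diagonal. If $b<N$, then $\Sigma$ has type $B_b$ and Lemma \ref{minusone} applies.

If $b=N$, then $N$ is odd, $\A_0=\mathbf S$ and $\Sigma=\Phi$. Take
\[ \Sigma'=\{\pm e_i\pm e_j: i<j\leqslant3\}\cup\{\pm e_{2j}\pm e_{2j+1}:2\leqslant j\leqslant(N-1)/2\}. \]
This is a closed subsystem of type $A_3\times A_1^{N-3}$. It has rank $N$, so the connected centre of $\G(\Sigma')$ is anisotropic. The factors of relative rank at most $1$ are covered by Proposition \ref{rankone}.

The remaining factor has relative type $A_3$, and $\theta$ acts on its roots by $-1$. As above, it comes from an involution of an algebra $\mathrm M_4(D)$. The degree of this algebra is divisible by $4$, so the factor is not exceptional and Proposition \ref{typeA} applies. Hence $\G(\Sigma')$ has an anisotropic Cartan torus, and so has $\G$.
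\end{proof}

\section{Self-dual types and relatively cuspidal representations}\label{S5}

We return to a reductive group $\G$. Until Paragraph \ref{counter}, we assume that $\theta$ is non-trivial on $\G^\der$ and that there is no exceptional factor. By Theorem \ref{tori}, $\G^\der$ has an anisotropic Cartan torus $\A\neq1$. Let $\fa$ be its Lie algebra, $\M$ its centralizer in $\G$, and $\fm$ the Lie algebra of $M$. Fix a non-degenerate symmetric bilinear form $\langle\ ,\ \rangle$ on $\fg$, invariant under $G$ and $\theta$.

\subsection{A compactness lemma}

\begin{lemma}\label{compact}
There are a non-zero $Y\in\fa$, a neighbourhood $\mathcal U$ of $Y$ in $\fg$ and a compact subset $C$ of $G$ such that
\[ \Ad(g)\,\mathcal U\cap\fq\neq\emptyset\quad\Longrightarrow\quad g\in ZHC. \]
\end{lemma}

\begin{proof}
For $g\in G$, put $\theta_g=\Int(g)^{-1}\circ\theta\circ\Int(g)$. The group $\M$ is $\theta$-stable and has finite index in its normalizer. So those $\theta_g$ which preserve $\fm$ induce only finitely many automorphisms of the centre of $\fm$. Let $\Gamma$ be the set of those induced automorphisms which are not $-1$ on $\fa$.

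Choose $Y\in\fa$ with centralizer $\fm$, such that $\gamma Y\neq-Y$ for all $\gamma\in\Gamma$. This excludes finitely many proper subspaces. Let $\mathrm{pr}$ be the projection of $\fm$ on its centre along $[\fm,\fm]$. There is a neighbourhood $\mathcal V$ of $Y$ in $\fm$ such that, for all $Y'\in\mathcal V$:
\begin{enumerate}
\item[(i)] each eigenvalue of $\ad Y'$ on $\fm$ has smaller absolute value than each eigenvalue on $\fm^\perp$;
\item[(ii)] $\gamma(\mathrm{pr}\,Y')\neq-\mathrm{pr}\,Y'$ for all $\gamma\in\Gamma$.
\end{enumerate}
Let $J$ be a compact open subgroup of $G$. Since $\ad Y$ is invertible on $\fm^\perp$, the set $\mathcal U=\Ad(J)\mathcal V$ is a neighbourhood of $Y$ in $\fg$. It is enough to bound, modulo $ZH$, the elements $g$ such that $\Ad(g)Y'\in\fq$ for some $Y'\in\mathcal V$.

For such a $g$ we have $\theta_gY'=-Y'$. By (i), $\theta_g$ preserves $\fm$. By (ii), it is $-1$ on $\fa$. So $g\A g^{-1}$ is a Cartan torus of $\G^\der$. These tori form finitely many $H$-classes, and $M$ has finite index in the normalizer of $\A$. Hence $g$ lies in a finite union of sets $Hg_jM$, where each $\A_j=g_j\A g_j^{-1}$ is a Cartan torus of $\G^\der$.

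The centralizer $\M_j=g_j\M g_j^{-1}$ of $\A_j$ is the product of $(\M_j^\theta)^\circ$, $\A_j$ and the centre of $\G$. So $(M_j\cap H)ZA_j$ has finite index in $M_j$. The group $A_j$ is compact, being conjugate to $A$. Therefore $Hg_jM=HM_jg_j$ is compact modulo $ZH$.
\end{proof}

\subsection{Test vectors}

Fix a character $\psi$ of $F$ which is trivial on $\fo$ but not on $\varpi^{-1}\fo$. For a lattice $\Lambda$ in $\fg$, write $\Lambda^*=\{\xi\in\fg:\langle\xi,\Lambda\rangle\subset\fo\}$. Choose a $\theta$-stable lattice $\Lambda$ with $[\Lambda,\Lambda]\subset\Lambda$ and $Y\in\Lambda^*$.

For $n$ large, $J_n=\exp(\varpi^n\Lambda)$ is a $\theta$-stable compact open subgroup of $G$. By the Campbell--Hausdorff formula,
\[ \chi_n(\exp X)=\psi\bigl(\varpi^{-2n}\langle Y,X\rangle\bigr),\qquad X\in\varpi^n\Lambda, \]
defines a character of $J_n$. It is $\theta$-self-dual, that is, $\chi_n\circ\theta=\chi_n^{-1}$. Moreover $Y$ is orthogonal to $\fh$ and to the centre of $\fg$, so $\chi_n$ is trivial on $J_n\cap ZH$ for $n$ large.

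Let $\mathfrak l$ be an $\fo$-submodule of $\fg$ which is a lattice or a subspace. By duality of lattices,
\begin{equation}\label{dual}
\chi_n\text{ is trivial on }\exp(\varpi^n\Lambda\cap\mathfrak l)\quad\Longrightarrow\quad(Y+\varpi^n\Lambda^*)\cap\varpi^{2n}\mathfrak l^*\neq\emptyset,
\end{equation}
where $\mathfrak l^*=\mathfrak l^\perp$ in the case of a subspace.

\begin{theorem}\label{reps}
For every sufficiently large $n$, there is an irreducible subrepresentation $\pi_n$ of $C_c^\infty(ZH\backslash G)$ containing a $(J_n,\chi_n)$-eigenvector which does not vanish at the base point. The $\pi_n$ are unitary and relatively cuspidal, and they fall into infinitely many isomorphism classes.
\end{theorem}

\begin{proof}
Take $n$ so large that $Y+\varpi^n\Lambda^*\subset\mathcal U$. Let $V_n$ be the space of all functions $\phi$ on $ZH\backslash G$ such that $\phi(gj)=\chi_n(j)\phi(g)$ for $j\in J_n$.

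If $\phi\in V_n$ and $\phi(g)\neq0$, then $\chi_n$ is trivial on $J_n\cap g^{-1}Hg$. By \eqref{dual}, $\mathcal U$ meets $\Ad(g)^{-1}\fq$. By Lemma \ref{compact}, $g\in ZHC$. So $V_n$ is a finite-dimensional subspace of $C_c^\infty(ZH\backslash G)$.

It contains the function $\phi_n$ supported on $ZHJ_n$ and equal to $\chi_n$ on $J_n$. The space $ZH\backslash G$ has an invariant measure. For the corresponding inner product we have
\begin{equation}\label{test}
(\phi,\phi_n)=\mathrm{vol}(ZH\backslash ZHJ_n)\cdot\phi(1),\qquad\phi\in V_n.
\end{equation}

Let $\rho$ denote right translation, and $e$ the idempotent attached to $(J_n,\chi_n)$. The family of operators $e\rho(g)e$ on $V_n$ is stable under adjoints. So $V_n$ is an orthogonal sum of minimal non-zero stable subspaces. Choose one of them, $V$, which is not orthogonal to $\phi_n$. Let $\pi_n$ be the span of the translates of $V$. Then $e\pi_n=V$.

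Let $\pi'$ be a subrepresentation of $\pi_n$. If $e\pi'\neq0$, then $e\pi'=V$ and $\pi'=\pi_n$. If $e\pi'=0$, then $\pi'$ is orthogonal to $V$, hence to all its translates, and so $\pi'=0$. Thus $\pi_n$ is irreducible. It is unitary and trivial on $Z$.

The linear form $\lambda:\phi\mapsto\phi(1)$ is $H$-invariant, and is non-zero on $V$ by \eqref{test}. Since $\lambda(\rho(g)\phi)=\phi(g)$, the representation $\pi_n$ is relatively cuspidal.

It remains to see that a given irreducible representation $\pi$ contains $\chi_n$ for only finitely many $n$. Fix $m$ such that $\pi$ has a non-zero $J_m$-fixed vector. Its translates span $\pi$. So if $\pi$ contains $\chi_n$, there is a $g\in G$ such that $\chi_n$ is trivial on $J_n\cap gJ_mg^{-1}$. By \eqref{dual}, the set $Y+\varpi^n\Lambda^*$ meets $\Ad(g)\varpi^{2n-m}\Lambda^*$. The adjoint eigenvalues of elements of the second set tend to $0$ as $n\to\infty$, uniformly in $g$. Since $\ad Y$ is not nilpotent, $n$ is bounded.
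\end{proof}

The closure of $\pi_n$ in $L^2(ZH\backslash G)$ is a discrete series. This completes the proof of Theorem \ref{introreps}.

\begin{corollary}\label{cusp}
If $M/Z$ is compact, the representations $\pi_n$ are cuspidal. In particular, if $\G$ has a $\theta$-split maximal torus over $\overline F$ and no exceptional factor, then $G$ has infinitely many $H$-distinguished cuspidal representations.
\end{corollary}

\begin{proof}
The argument is the usual one; compare \cite[Proposition 2.10]{LS}. As $M/Z$ is compact, every element of $\mathcal V$ is semisimple. By condition (i) in Lemma \ref{compact}, its connected centralizer lies in $\M$, and so contains no non-central split torus. Hence $\mathcal U$ does not meet the Lie algebra of any proper parabolic $F$-subgroup.

Suppose that $\pi_n$ has a non-zero Jacquet module for a proper parabolic subgroup $P$ with unipotent radical $N$. The translates of $V$ span $\pi_n$. After conjugating $P$, we may therefore assume that $V$ has non-zero image in this Jacquet module. Then $\chi_n$ is trivial on $J_n\cap N$. By \eqref{dual}, $\mathcal U$ meets $(\mathrm{Lie}\,N)^\perp=\mathrm{Lie}\,P$, a contradiction.

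Finally, if $\G$ has a $\theta$-split maximal torus, then $\M$ is the product of $\A$ and the centre, so $M/Z$ is compact.
\end{proof}

\subsection{A counterexample in the exceptional case}\label{counter}

Let $G=\GL_3(F)$, and let $H$ be the orthogonal group of an anisotropic ternary form. This is case (E1), and $H$ is compact. Suppose that $\pi$ is relatively cuspidal, with invariant form $\lambda$. Averaging $\lambda$ over a small compact open subgroup gives a non-zero smooth linear form, whose matrix coefficients are compactly supported modulo $Z$. So $\pi$ is cuspidal.

However, for odd $n$, a cuspidal representation of $\GL_n(F)$ can only be distinguished by a \emph{split} orthogonal group. This was proved by Hakim and Lansky \cite{HL} for tame representations, and by Zou \cite{Zo} in general for odd $p$. Hence $H\backslash G$ has no relatively cuspidal representation, and the hypothesis on exceptional factors cannot be dropped from Theorem \ref{introreps}.

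\end{document}
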